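\documentclass[11pt]{article}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]

\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\PGU}{\mathrm{PGU}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\an}{\mathrm{an}}

\begin{document}

\title{Strongly real classes in unitary groups of characteristic two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We classify the strongly real conjugacy classes of $\U(n,\FF_q)$ for even $q$, the case left open by Gates, Singh, and Vinroot. Let $\nu_1\geq\nu_2\geq\cdots$ list the sizes of the odd-sized Jordan blocks of $g$ with eigenvalue $1$, followed by zeros. Then $g$ is strongly real if and only if it is real and $\nu_{2i-1}-\nu_{2i}\leq 2$ for all $i$. We deduce this from a criterion which holds for every non-degenerate Hermitian form over every field of characteristic $2$ with a nontrivial involution. We also give a generating function for the number of strongly real classes when $q$ is even, and we classify the strongly real classes of $\PGU(n,\FF_q)$ and $\PSU(n,\FF_q)$ for all $q$.
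\end{abstract}

\section{Introduction} \label{Intro}

Let $G$ be a group. One calls $g\in G$ \emph{real} when $g$ and $g^{-1}$ lie in the same conjugacy class, and \emph{strongly real} when $g$ is a product of two involutions. Here and below the identity counts as an involution. Thus $g$ is strongly real exactly when some involution conjugates it to $g^{-1}$. Both properties depend only on the class of $g$. In a finite group there are as many real classes as real-valued irreducible characters, and the strongly real classes are studied for their less direct relation to real representations.

Much is known for the classical groups. Every element of an orthogonal group is strongly real, and so is every element of a symplectic group in characteristic $2$, by work of Wonenburger \cite{Wo66}, Gow \cite{Go81}, and Ellers and Nolte \cite{ElNo82}. In characteristic different from $2$, the symplectic groups were settled by Nielsen and de Seguins Pazzis (see \cite{SPinv}), and the unitary groups by B\"unger \cite{Bu97}. Gill and Singh \cite{GiSi} treated the finite special and projective linear groups. Gates, Singh, and Vinroot \cite[Theorem 5.1]{GSV} proved that for odd $q$, a real element of $\U(n,\FF_q)$ is strongly real if and only if each of its elementary divisors $(t\pm1)^{2m}$ has even multiplicity. Schaeffer Fry and Vinroot \cite{SFV} passed from $\U(n,\FF_q)$ to $\SU(n,\FF_q)$. For even $q$, the papers \cite{GoVi08} and \cite[Section 6]{GSV} give some families of strongly real classes and some families of real classes which are not strongly real. The full classification is posed as an open problem in \cite{GSV}.

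We solve this problem in Theorem \ref{FiniteThm}. When $q$ is even, a real element is strongly real if and only if its odd-sized Jordan blocks with eigenvalue $1$ can be arranged in pairs whose sizes differ by at most $2$, with only blocks of size $1$ left over. Our main result, Theorem \ref{MainThm}, also removes the assumption that the field is finite. It characterizes the strongly real elements of the unitary group of any non-degenerate Hermitian form in characteristic $2$, in terms of the forms which Wall \cite{Wa63} attached to an isometry. Together with \cite{Bu97}, it covers unitary groups over all commutative fields.

The closest earlier work in method is that of de Seguins Pazzis. In \cite{SPsum} he characterizes sums of two square-zero self-adjoint operators, for Hermitian as well as bilinear forms. In \cite{SPuni} he characterizes products of two unipotent elements of index $2$ in orthogonal and symplectic groups of characteristic different from $2$. Condition (i) of Theorem \ref{MainThm} is the condition which he calls \emph{Witt simplification}. In characteristic $2$ an involution is the identity plus a square-zero operator, so the unipotent case of our theorem is the multiplicative counterpart of the Hermitian problem in \cite{SPsum}. The plan of lowering block sizes and then pairing blocks of neighbouring odd sizes also has its counterpart in his work. Our proofs do not rely on the results of those papers.

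Section \ref{Classes} sets up Hermitian forms and the invariants of an isometry. In Section \ref{Unipotent} we deal with elements which have no eigenvalue $1$, and this reduces the problem to unipotent elements. Section \ref{Powers} gives the obstruction for unipotent elements. It combines a Witt group argument, Lemma \ref{Base}, with a descent similar to that of \cite[Proposition 4.1]{GSV}. In Section \ref{Main} we show by explicit constructions that there is no other obstruction, prove the main theorem, and count the strongly real classes. Section \ref{Projective} treats all central quotients of the groups between $\SU(n,\FF_q)$ and $\U(n,\FF_q)$, for $q$ of either parity.

\section{Conjugacy classes of unitary groups} \label{Classes}

\subsection{Unitary groups and Hermitian forms}

Until Section \ref{Projective}, $K$ is a field of characteristic $2$ with an automorphism $a\mapsto\bar a$ of order $2$, and $k$ is its fixed field. We fix $\theta\in K$ with $\theta+\bar\theta=1$. Let $V$ be an $n$-dimensional $K$-space with a non-degenerate Hermitian form $H$, conjugate-linear in the first variable, and let $\U(V)$ be its isometry group. For $K=\FF_{q^2}$ this group is $\U(n,\FF_q)$.

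Every Hermitian form over $K$ is trace-valued, since $a=\theta a+\overline{\theta a}$ for $a\in k$. Hence the usual Witt theory applies \cite[Chapter 7]{Sc85}. A non-degenerate form $h$ has a diagonalization $\langle a_1,\ldots,a_m\rangle$ with $a_i\in k^\times$. It is the orthogonal sum of a hyperbolic form and an anisotropic form $h_{\an}$, which is unique up to isometry. It is hyperbolic exactly when it has a totally isotropic subspace of half its dimension. Write $[h]$ for its class in the Witt group, so that $[h]=[h']$ if and only if $h_{\an}\cong h'_{\an}$. If $W\subseteq V$ is totally isotropic, then $[W^\perp/W]=[V]$. Since $\langle a,a\rangle$ is hyperbolic, we have $[h]=-[h]$.

We call $b$ a \emph{subform} of $h$ if $h\cong b\perp c$ for some $c$. For a subspace $A\subseteq V$, let $A^\circ$ denote the quotient of $A$ by its radical $A\cap A^\perp$. If $A\subseteq B$, then $A^\circ$ is a subform of $B^\circ$, because any complement to the radical of $A$ is a non-degenerate subspace of $B$ isometric to $A^\circ$.

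We say that $g\in\U(V)$ \emph{lies in an embedded symplectic group} if $V$ has a basis in which $g$ is a matrix over $k$ and the Gram matrix of $H$ is an alternating matrix over $k$.

\subsection{Invariants of an isometry} \label{Invariants}

Fix $g\in\U(V)$. The ring $\Lambda=K[t,t^{-1}]$ acts on $V$, with $t$ acting as $g$. Let $\sigma$ be the automorphism of $\Lambda$ which conjugates coefficients, let $\tau$ be the $K$-linear automorphism $t\mapsto t^{-1}$, and put $\alpha^*=\sigma\tau(\alpha)$. Then $H(\alpha u,v)=H(u,\alpha^*v)$. We write
\[ y=t+t^{-1}=t^{-1}(t-1)^2 .\]

Let $\pi$ be either $t-1$ or a monic irreducible polynomial $p\in k[y]$ other than $y$, and let $j\geq1$. The form $H(u,\pi^{j-1}v)$ on $\ker\pi^j$ is Hermitian. For $\pi=t-1$ this holds because $\pi^*=t^{-1}\pi$ and $g$ fixes $\pi^{j-1}v$. Since $(\ker\pi^j)^\perp=\pi^jV$, the radical of this form is $\ker\pi^{j-1}+(\pi V\cap\ker\pi^j)$. Let $V_{\pi,j}$ be the quotient of $\ker\pi^j$ by this radical. It is a module over $\Lambda/(\pi)$, and the construction respects $g$-stable orthogonal decompositions.

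We denote by $h_j$ the non-degenerate form on $V_{t-1,j}$. Its dimension $m_j$ is the multiplicity of $(t-1)^j$ as an elementary divisor of $g$.

For $\pi=p$, put
\[ k_p=k[y]/(p),\qquad K_p=K[y]/(p),\qquad L_p=\Lambda/(p)=K_p\oplus K_pt .\]
Here $t^2+yt+1=0$ and $y\neq0$ in $k_p$. So $L_p$ is a product of fields, the fixed ring of $\tau$ in $L_p$ is $K_p$, and the fixed ring of $\langle\sigma,\tau\rangle$ is $k_p$. Choose a nonzero $k$-linear map $\ell:k_p\to k$, extend it $K$-linearly to $K_p$, and define $\phi:L_p\to K$ by $\phi(\beta_0+\beta_1t)=\ell(\beta_1)$ for $\beta_0,\beta_1\in K_p$. The pairing $\phi(\alpha\alpha')$ on $L_p$ is non-degenerate, and $\phi(\alpha^*)=\overline{\phi(\alpha)}$. Therefore the rule
\begin{equation} \label{hpj}
\phi\big(\alpha\,h_{p,j}(u,v)\big)=H(u,\alpha p^{j-1}v)\qquad(\alpha\in\Lambda,\ \ u,v\in\ker p^j)
\end{equation}
defines a non-degenerate Hermitian form $h_{p,j}$ on $V_{p,j}$ with values in $(L_p,*)$.

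We say that $h_{p,j}$ is \emph{defined over $k_p$} if $V_{p,j}$ is a free $L_p$-module with an orthogonal basis $v_1,\ldots,v_r$, possibly empty, such that each $h_{p,j}(v_i,v_i)$ lies in $k_p^\times$. A different choice of $\ell$ multiplies $h_{p,j}$ by an element of $k_p^\times$, so this property does not depend on $\ell$.

For $a\in k^\times$, let $J_j(a)$ be the space with basis $v,Nv,\ldots,N^{j-1}v$, where $N^j=0$, equipped with
\[ H(N^rv,N^sv)=a\,\delta_{r+s,\,j-1},\qquad g=(1+\bar\theta N)(1+\theta N)^{-1}.\]
As $N$ is self-adjoint, $g$ is unitary. As $g-1=N(1+\theta N)^{-1}$, the only nonzero invariant is $h_j=\langle a\rangle$. The Witt class of $J_j(a)$ is $[\langle a\rangle]$ for odd $j$, and zero for even $j$. The next lemma is the unipotent case of Wall's classification \cite{Wa63}. We prove it in the form we need.

\begin{lemma} \label{Normal}
Let $g$ be unipotent, and choose any diagonalizations $h_j\cong\langle a_{j,1},\ldots,a_{j,m_j}\rangle$. Then $(V,g)$ is isomorphic to the orthogonal sum of the $J_j(a_{j,i})$. In particular, $[V]=\sum_{j\ \mathrm{odd}}[h_j]$.
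\end{lemma}
\begin{proof}
The operator $N=(g+1)(\theta g+\bar\theta)^{-1}$ is nilpotent and self-adjoint, and $g=(1+\bar\theta N)(1+\theta N)^{-1}$. Take $j$ with $m_j>0$, and lift the first vector of the chosen basis of $V_{t-1,j}$ to $v\in\ker N^j$. Then $H(v,N^{j-1}v)=a$, where $a=a_{j,1}$.

For $1\leq d\leq j-1$, replacing $v$ by $v+cN^dv$ leaves $H(v,N^rv)$ unchanged when $r>j-1-d$, and adds $(c+\bar c)a$ to $H(v,N^{j-1-d}v)\in k$. Choosing $c$ suitably for $d=1,\ldots,j-1$ in turn, we obtain $H(v,N^rv)=0$ for all $r<j-1$. The class of $v$ in $V_{t-1,j}$ has not changed, and $\Lambda v\cong J_j(a)$. The invariants of $(\Lambda v)^\perp$ are obtained by deleting the entry $a_{j,1}$, so we finish by induction.
\end{proof}

\subsection{Real classes of finite unitary groups}

We use the following results of Ennola \cite{En62}, Wall \cite{Wa63}, and Gow \cite{Go84}, which hold for every $q$. They are summarized in \cite[Sections 2 and 5.3]{GSV}.

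\begin{proposition} \label{Finite}
\begin{enumerate}
\item[(i)] Two elements of $\U(n,\FF_q)$ are conjugate in $\U(n,\FF_q)$ if and only if they are similar over $\FF_{q^2}$.
\item[(ii)] The real classes of $\U(n,\FF_q)$ correspond bijectively to the sequences $(u_1,u_2,\ldots)$ of monic polynomials in $\FF_q[t]$ such that $\sum_i i\deg u_i=n$ and the roots of each $u_i$ form a multiset of nonzero elements stable under inversion. The multiplicity of a root of $u_i$ is the number of Jordan blocks of size $i$ with that eigenvalue.
\end{enumerate}
\end{proposition}

\section{Reduction to unipotent elements} \label{Unipotent}

Suppose that $g=s_1s_2$, where $s_1,s_2\in\U(V)$ are involutions. Put
\begin{equation} \label{XY}
X=s_1+1,\qquad Y=s_2+1,\qquad S=X+Y .
\end{equation}
Then $X$ and $Y$ are self-adjoint and have square zero, so $XV$ and $YV$ are totally isotropic. Conversely, any two self-adjoint operators of square zero come from a pair of unitary involutions in this way. We have $g-1=s_1S$ and $g+g^{-1}=S^2$, and hence
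\begin{equation} \label{ranks}
(g-1)^{2i}=g^iS^{2i},\qquad (g-1)^{2i+1}=g^is_1S^{2i+1}.
\end{equation}
Both $s_1$ and $s_2$ invert $g$, so they commute with $y$.

\begin{proposition} \label{NoOne}
Suppose that $g-1$ is invertible. Then $g$ is strongly real if and only if every $h_{p,j}$ is defined over $k_p$. In this case $g$ lies in an embedded symplectic group.
\end{proposition}
\begin{proof}
Let $g=s_1s_2$ as above. Then $S$ is invertible, so $V=XV+YV$. Both summands are totally isotropic, so each has dimension $n/2$. Put $E=YV$. This is a $K[y]$-submodule, and $s_2$ fixes it pointwise. Since $XV=XE$ and $gE=(1+X)E$, we get $V=E\oplus gE$.

It follows that the image $E'$ of $E\cap\ker p^j$ in $V_{p,j}$ is a $K_p$-submodule which generates $V_{p,j}$ over $L_p$. Let $u,v\in E'$. As $E$ is totally isotropic, (\ref{hpj}) gives $\phi(\beta h_{p,j}(u,v))=0$ for all $\beta\in K_p$, and this means that $h_{p,j}(u,v)\in K_p$. So $h_{p,j}$ restricts to a non-degenerate Hermitian form on $E'$ over $(K_p,\sigma)$. The ring $K_p$ is either a separable quadratic extension field of $k_p$, or is $k_p\times k_p$ with $\sigma$ exchanging the factors. In both cases $E'$ has an orthogonal basis with values in $k_p^\times$; in the second case one adds together dual bases of the two components. These vectors generate $V_{p,j}$, and they are independent over $L_p$ because their Gram matrix is invertible. Thus $h_{p,j}$ is defined over $k_p$.

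For the converse we use induction on $n$. Let $V\neq0$. As $y$ acts invertibly, some $V_{p,j}$ is nonzero. Lift the first vector of a basis as in the definition to $v\in\ker p^j$, and put $c=h_{p,j}(v,v)\in k_p^\times$. Consider the condition
\begin{equation} \label{Pr}
H(v,\beta p^rv)=0\quad\text{for all }\beta\in k[y].
\end{equation}
It holds for $r=j-1$, because $\phi(\beta c)=0$. Suppose it holds for some $r$ with $1\leq r\leq j-1$. Then $\beta\mapsto H(v,\beta p^{r-1}v)$ induces a $k$-linear map $k_p\to k$, so it equals $\beta\mapsto\ell(\beta\gamma c)$ for some $\gamma\in k[y]$. Put $\alpha=\theta\gamma t$ and $v'=v+\alpha p^{j-r}v$. We have $\alpha+\alpha^*=\gamma(t+\bar\theta y)$ and $p^{2j-r-1}v=0$, so
\begin{align*}
H(v',\beta p^{r-1}v')&=H(v,\beta p^{r-1}v)+H(v,(\alpha+\alpha^*)\beta p^{j-1}v)\\
&=\ell(\beta\gamma c)+\ell(\beta\gamma c)=0 .
\end{align*}
The vectors $v$ and $v'$ have the same class in $V_{p,j}$. We may therefore assume that (\ref{Pr}) holds for $r=0$.

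Let $C=\Lambda v$. Any $\alpha\in\Lambda$ outside $(p^j)$ can be written as $p^r\alpha_0$ with $r<j$ and $\alpha_0\notin(p)$. Then $H(\gamma p^{j-1-r}v,\alpha v)=\phi(\gamma^*\alpha_0c)$, which is nonzero for some $\gamma\in\Lambda$. So $C$ is non-degenerate and isomorphic to $\Lambda/(p^j)$. The invariants of $C^\perp$ are obtained by deleting the entry $c$, and the induction hypothesis applies to $C^\perp$.

Finally, $t^i+t^{-i}\in k[y]$ for every $i$, so (\ref{Pr}) gives
\[ H(v,g^iv)=H(v,g^{-i}v)=\overline{H(v,g^iv)},\qquad H(v,v)=0.\]
Hence $\alpha v\mapsto\tau(\alpha)v$ is a unitary involution of $C$ which inverts $g$. In the basis $g^iv$, $0\leq i<2j\deg p$, the Gram matrix is alternating over $k$, and $g$ is a companion matrix over $k$. This completes the induction for both assertions.
\end{proof}

For general $g$, the Fitting decomposition of the self-adjoint operator $y$ gives $V=\ker y^n\perp y^nV$. Every element which inverts $g$ preserves both summands. We call the restriction of $g$ to $\ker y^n$ its \emph{unipotent component}. This component carries the forms $h_j$, and the other summand carries the forms $h_{p,j}$.

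\begin{corollary} \label{Reduce}
An element $g\in\U(V)$ is strongly real if and only if its unipotent component is strongly real and every $h_{p,j}$ is defined over $k_p$. If $K$ is finite and $g$ is real, the second condition holds automatically.
\end{corollary}
\begin{proof}
The first statement follows from Proposition \ref{NoOne}. For the second (compare \cite[Proposition 3.1]{GSV}), note that $\langle\sigma,\tau\rangle$ permutes the field factors of $L_p$ transitively, since its fixed ring is a field. These factors correspond to the irreducible divisors $f$ of $p$ in $\Lambda$. The dimension of the $f$-component of $V_{p,j}$ over $\Lambda/(f)$ is the multiplicity of the elementary divisor $f^j$. These multiplicities are invariant under $*$ because $g$ is unitary, and under $\tau$ because $g$ is real. So they are all equal.

On a factor preserved by $*$ we have a Hermitian form over a finite field with nontrivial involution, and it has an orthonormal basis. On two factors exchanged by $*$ we have a perfect pairing, and we choose dual bases. Adding the bases of all components term by term gives an orthonormal basis of $V_{p,j}$ over $L_p$.
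\end{proof}

\section{Reduction of powers} \label{Powers}

All of the obstructions for unipotent elements come from the following lemma.

\begin{lemma} \label{Base}
If $g\in\U(V)$ is strongly real, then $V_{\an}$ is a subform of $h_1$.
\end{lemma}
\begin{proof}
With $X$ and $Y$ as in (\ref{XY}), let $A=XV+YV$ and $F=A^\perp=\ker X\cap\ker Y$. The totally isotropic space $W=A\cap F$ is the radical of both $A$ and $F$, and $W^\perp=A+F$. Therefore
\[ [V]=[W^\perp/W]=[A^\circ]+[F^\circ].\]
The non-degenerate space $A^\circ$ is the sum of two totally isotropic subspaces, namely the images of $XV$ and $YV$. So it is hyperbolic, and $V_{\an}\cong(F^\circ)_{\an}$. Since $g$ fixes $F$ pointwise, $F^\circ$ is a subform of $(\ker(g-1))^\circ$, which is $h_1$.
\end{proof}

Next we lower all block sizes by two. The form $H^{\#}(u,v)=H(u,yv)$ is Hermitian, with radical $\ker y$. So $g$ induces an isometry $g^{\#}$ of the non-degenerate space $V^{\#}=V/\ker y$.

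\begin{lemma} \label{Lower}
Let $g$ be unipotent. Then the invariants of $g^{\#}$ are $h_j^{\#}\cong h_{j+2}$ for $j\geq1$. If $g$ is strongly real, then so is $g^{\#}$.
\end{lemma}
\begin{proof}
By Lemma \ref{Normal}, it suffices to check the first claim on $J_j(a)$. If $j\leq2$, then $V^{\#}=0$. Otherwise $g^{\#}$ has one Jordan block, of size $j-2$, generated by the class of $v$, and
\[ H^{\#}(v,(g-1)^{j-3}v)=H(v,g^{-1}(g-1)^{j-1}v)=a .\]
For the second claim, a unitary involution which inverts $g$ commutes with $y$. It therefore induces an involution in $\U(V^{\#})$ which inverts $g^{\#}$.
\end{proof}

For odd $j$, define
\begin{equation} \label{bj}
b_j=(h_j\perp h_{j+2}\perp h_{j+4}\perp\cdots)_{\an}.
\end{equation}

\begin{proposition} \label{Necessary}
If $g$ is unipotent and strongly real, then $b_j$ is a subform of $h_j$ for every odd $j$.
\end{proposition}
\begin{proof}
Apply Lemma \ref{Lower} a total of $(j-1)/2$ times. We obtain a strongly real unipotent element whose first invariant is $h_j$. By Lemma \ref{Normal}, the space on which it acts has anisotropic part $b_j$. Now apply Lemma \ref{Base}.
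\end{proof}

\section{Main results} \label{Main}

\subsection{Proof of the main theorem}

We need four kinds of strongly real unipotent elements. The last of them extends the example of type $(3,1)$ in \cite[Proposition 6.1]{GSV}. Its model is a band module for a dihedral group, as in Ringel's classification \cite{Ri75}, but we verify its properties directly.

\begin{lemma} \label{Blocks}
Let $a\in k^\times$ and $j,m\geq1$. The isometry $g$ is strongly real on each of
\[ J_1(a),\qquad J_{2m}(a),\qquad J_j(a)\perp J_j(a),\qquad J_{2m+1}(a)\perp J_{2m-1}(a).\]
In the second and third cases it lies in an embedded symplectic group.
\end{lemma}
\begin{proof}
The first case is trivial. Multiplying $H$ by an element of $k^\times$ multiplies each $h_j$ by that element and does not change $\U(V)$. So by Lemma \ref{Normal}, one value of $a$ suffices in each remaining case. We construct self-adjoint $X,Y$ of square zero with $S=X+Y$ nilpotent, and take $g=(1+X)(1+Y)$. By (\ref{ranks}), $g$ is then unipotent with the same block sizes as $S$.

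Let $M_j$ have basis $e_1,\ldots,e_j$. Put $Xe_r=e_{r+1}$ for odd $r<j$ and $Ye_r=e_{r+1}$ for even $r<j$, and let $X$ and $Y$ kill the remaining basis vectors. Then $X^2=Y^2=0$, and $S$ is a single Jordan block.

For $j=2m$, put $H(e_r,e_s)=\delta_{r+s,\,2m+1}$. The value $H(Xe_r,e_s)$ is $1$ if $r+s=2m$ and $r$ is odd, and is $0$ otherwise. This is symmetric in $r$ and $s$, so $X$ is self-adjoint. The same argument applies to $Y$. This gives the second case.

For the third case, adjoin to $M_j$ a second copy with basis $e_1',\ldots,e_j'$, on which $X$ and $Y$ act by the transposed matrices. Make both copies totally isotropic, and put $H(e_r,e_s')=\delta_{r,s}$. Then $X$ and $Y$ are self-adjoint, and $g$ has two blocks of size $j$. The class of $e_1$ is a nonzero isotropic vector for $h_j$, so $h_j$ is a hyperbolic plane, that is, $h_j\cong\langle a,a\rangle$. In both of these models the matrices have entries in $k$ and the Gram matrix is alternating.

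For the last case, let $\mathcal A=K\langle X,Y\rangle/(X^2,Y^2)$. It has a basis consisting of the empty word $1$ and the two alternating words of each positive length. Let $w\mapsto w^\dagger$ be the conjugate-linear anti-automorphism which reverses words. Define a linear map $\psi:\mathcal A\to K$ by
\[ \psi\big((XY)^m\big)=\theta,\qquad \psi\big((YX)^m\big)=\bar\theta,\]
and $\psi(w)=0$ for all other words. Then $H(u,v)=\psi(u^\dagger v)$ is a Hermitian form, and left multiplication by $X$ and by $Y$ is self-adjoint.

Words of length $r$ pair only with words of length $2m-r$. For $0<r<2m$ this pairing is perfect, because $u^\dagger v\neq0$ exactly when the words $u$ and $v$ begin with different letters. Hence the radical of $H$ is spanned by $\bar\theta(XY)^m+\theta(YX)^m$ and the words of length greater than $2m$. Let $V$ be the quotient of $\mathcal A$ by this radical. It is graded by length, with components of dimensions $1,2,\ldots,2,1$ in degrees $0,\ldots,2m$. In particular $\dim V=4m$.

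The operator $S$ raises the degree by one. It is injective in degrees at most $2m-2$, and it maps degree $2m-1$ onto degree $2m$. So $\dim\ker S=2$. Also $S^{2m+1}=0$, while $H(1,S^{2m}1)=\theta+\bar\theta=1$. The blocks of $S$ therefore have sizes $2m+1$ and $2m-1$. Finally, $XV$ is totally isotropic and has dimension $2m$, with one basis word in each of the degrees $1,\ldots,2m$. Thus $[V]=0$, and Lemma \ref{Normal} gives $[h_{2m+1}]=[h_{2m-1}]$. These two forms have dimension one, so they are isometric.
\end{proof}

\begin{theorem} \label{MainThm}
Let $K$ be any field of characteristic $2$ with a nontrivial involution, and let $V$ be a finite-dimensional non-degenerate Hermitian space over $K$. An element $g\in\U(V)$ is strongly real if and only if both of the following hold:
\begin{enumerate}
\item[(i)] For every odd $j$, the anisotropic part of $h_j\perp h_{j+2}\perp h_{j+4}\perp\cdots$ is a subform of $h_j$.
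\item[(ii)] For every monic irreducible $p\in k[y]$ other than $y$, and every $j\geq1$, the form $h_{p,j}$ is defined over $k_p$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Corollary \ref{Reduce} and Proposition \ref{Necessary}, it remains to show that a unipotent element satisfying (i) is strongly real. For odd $j$, write $h_j\cong b_j\perp c_j$. By (\ref{bj}) we have $[c_j]=[h_j]-[b_j]=[b_{j+2}]$. Since $b_{j+2}$ is anisotropic, it follows that
\begin{equation} \label{split}
h_j\cong b_j\perp b_{j+2}\perp\langle1,1\rangle\perp\cdots\perp\langle1,1\rangle .
\end{equation}
Fix one diagonalization of each $b_j$, use it in both places where $b_j$ occurs, and apply Lemma \ref{Normal}. For $j\geq3$, each diagonal entry $a$ of $b_j$ contributes $J_j(a)\perp J_{j-2}(a)$. Each entry $a$ of $b_1$ contributes $J_1(a)$. Each plane $\langle1,1\rangle$ in (\ref{split}) contributes $J_j(1)\perp J_j(1)$. All other summands have even dimension and are of the form $J_{2m}(a)$. By Lemma \ref{Blocks}, $g$ is strongly real on every summand, and hence on $V$.
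\end{proof}

Over an infinite field the elementary divisors do not decide the question, even for unipotent elements. If $a\in k^\times$ is not a norm from $K$, then $\langle1,a\rangle$ is anisotropic. So $g$ is strongly real on $J_3(1)\perp J_1(1)$ but not on $J_3(1)\perp J_1(a)$. Over a finite field we obtain the classification asked for in \cite{GSV}.

\begin{theorem} \label{FiniteThm}
Let $q$ be even and let $g\in\U(n,\FF_q)$. Let $\nu_1\geq\nu_2\geq\cdots$ list the odd exponents $j$ of the elementary divisors $(t-1)^j$ of $g$, with multiplicity, followed by zeros. The following are equivalent:
\begin{enumerate}
\item[(i)] The element $g$ is strongly real.
\item[(ii)] The element $g$ is real, and for each odd $j\geq1$ which does not occur among the $\nu_i$, the number of $\nu_i$ greater than $j$ is even.
\item[(iii)] The element $g$ is real, and $\nu_{2i-1}-\nu_{2i}\leq2$ for all $i\geq1$.
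\end{enumerate}
\end{theorem}
\begin{proof}
We may assume that $g$ is real, and then Theorem \ref{MainThm}(ii) holds by Corollary \ref{Reduce}. A non-degenerate Hermitian form over $\FF_{q^2}$ is determined by its dimension. Hence $\dim b_j$ is the residue $\varepsilon_j\in\{0,1\}$ of $m_j+m_{j+2}+\cdots$ modulo $2$, and Theorem \ref{MainThm}(i) says that $m_j\geq\varepsilon_j$ for all odd $j$. This is the condition in (ii). It fails exactly when $\nu_{2i-1}>j>\nu_{2i}$ for some $i$ and some odd $j$, that is, when $\nu_{2i-1}-\nu_{2i}>2$ for some $i$.
\end{proof}

For example, the unipotent classes of types $(5,3)$, $(5,3,1)$, and $(7,5,5,3)$ are strongly real. Those of types $(5,1)$, $(3,2,2)$, and $(7,3,3,1)$ are not.

\subsection{Symplectic groups}

For odd $q$, the strongly real elements are those of the embedded orthogonal groups \cite{GSV}. In characteristic $2$ the embedded symplectic groups do not account for all of them, and we can now say exactly what must be added.

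\begin{corollary} \label{SpCor}
In the setting of Theorem \ref{MainThm}, $g$ is strongly real if and only if $V$ is an orthogonal sum of $g$-stable subspaces, on each of which $g$ is the identity, or lies in an embedded symplectic group, or is isomorphic to some $J_{2m+1}(a)\perp J_{2m-1}(a)$.
\end{corollary}
\begin{proof}
The proof of Theorem \ref{MainThm}, with Proposition \ref{NoOne} and Lemma \ref{Blocks}, produces such a decomposition. The converse follows from Lemma \ref{Blocks} and the theorem that every element of a symplectic group over a field of characteristic $2$ is a product of two involutions \cite{Go81, ElNo82}.
\end{proof}

\subsection{Enumeration of strongly real classes}

\begin{corollary} \label{Count}
For even $q$, the number $T_{n,q}$ of strongly real classes of $\U(n,\FF_q)$ satisfies
\[ \sum_{n\geq0}T_{n,q}z^n=(1+z)\prod_{i\geq1}\frac{(1+z^{2i})(1+z^{4i})}{1-qz^{2i}} .\]
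In particular, $T_{2m+1,q}=T_{2m,q}$ for all $m\geq0$.
\end{corollary}
\begin{proof}
In Proposition \ref{Finite}(ii), write $u_i=(t-1)^{m_i}w_i$ with $w_i(1)\neq0$. The possible $w_i$ are the polynomials $t^dP(t+t^{-1})$, where $P\in\FF_q[y]$ is monic of degree $d$ and $P(0)\neq0$. So the $w_i$ contribute the factor $\prod_i(1-z^{2i})/(1-qz^{2i})$. The $m_j$ with $j$ even are unrestricted, and they contribute $\prod_i(1-z^{2i})^{-1}$.

For odd $j$, the condition in Theorem \ref{FiniteThm} says that $m_j=\varepsilon_j+\varepsilon_{j+2}+2r_j$ with $r_j\geq0$. Every finitely supported choice of $\varepsilon_j\in\{0,1\}$ and $r_j\geq0$ occurs exactly once, since $\varepsilon_j$ is recovered as the parity of $m_j+m_{j+2}+\cdots$. The odd blocks then have total size
\[ \varepsilon_1+\sum_{i\geq1}4i\,\varepsilon_{2i+1}+\sum_{i\geq1}(4i-2)\,r_{2i-1}.\]
They contribute $(1+z)\prod_i(1+z^{4i})/(1-z^{4i-2})$. Multiply the three factors, and use Euler's identity $\prod_i(1-z^{4i-2})^{-1}=\prod_i(1+z^{2i})$.
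\end{proof}

\section{Projective unitary groups} \label{Projective}

In this section $K=\FF_{q^2}$, and $q$ may have either parity. Let $\SU(n,\FF_q)\leq G\leq\U(n,\FF_q)$, and let $Z$ be a group of scalar matrices in $G$. We determine the strongly real classes of $G/Z$. This includes $\PGU(n,\FF_q)$ and $\PSU(n,\FF_q)$, and is the unitary analogue of the results on strong reality in \cite{GiSi}. The case $G=\SU(n,\FF_q)$, $Z=1$ is treated in \cite[Section 7]{SFV}, and the real classes of $\PGU(n,\FF_q)$ are found in \cite{AmVi}.

\begin{proposition} \label{ProjEven}
Let $q$ be even and $g\in G$. Then $gZ$ is strongly real in $G/Z$ if and only if $\zeta g$ satisfies the conditions of Theorem \ref{FiniteThm} for some $\zeta\in Z$.
\end{proposition}
\begin{proof}
As $|Z|$ is odd, every involution of $G/Z$ lifts to an involution of $G$. Every involution of $\U(n,\FF_q)$ has determinant $1$, and so lies in $G$.
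\end{proof}

From now on $q$ is odd. Fix $\iota\in K^\times$ with $\bar\iota=-\iota$. For $\epsilon=\pm1$, call $x\in\GL(V)$ an \emph{$\epsilon$-isometry} if $H(xu,xv)=\epsilon H(u,v)$ for all $u,v$. If an involution is a $(-1)$-isometry, then both of its eigenspaces are totally isotropic. In that case $n$ is even and the determinant is $(-1)^{n/2}$.

\begin{lemma} \label{Signs}
Let $\epsilon_1\leq\epsilon_2$ be signs, and let $x$ be an $\epsilon_1\epsilon_2$-isometry. We can write $x=r_1r_2$, with $r_i$ an involution and an $\epsilon_i$-isometry, if and only if the following hold:
\begin{enumerate}
\item[(a)] The element $x$ is similar to $x^{-1}$.
\item[(b)] If $\epsilon_1=\epsilon_2$, then every elementary divisor $(t\pm1)^j$ of $x$ with $(-1)^j=\epsilon_1$ has even multiplicity.
\end{enumerate}
Suppose these conditions hold. If $\epsilon_1=1$ and $x$ has an elementary divisor $(t\pm1)^j$ with $j$ odd, then both values $\det r_1=\pm1$ occur. Otherwise $n$ is even and $\det r_1=(-1)^{n/2}$.
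\end{lemma}
\begin{proof}
Condition (a) is clearly necessary. Let $\epsilon_1=\epsilon_2$ and $x=r_1r_2$. The operator $N=x-x^{-1}$ anticommutes with $r_1$, and $\iota N$ is self-adjoint. Restrict to the generalized eigenspace of $x$ for $1$ or for $-1$. This space is non-degenerate and $r_1$-stable, and on it $N$ is nilpotent with the same block sizes as $x$. As in Section \ref{Invariants}, the Hermitian form $H(u,(\iota N)^{j-1}v)$ on $\ker N^j$ has rank equal to the number of blocks of size $j$. The involution $r_1$ multiplies this form by $(-1)^{j-1}\epsilon_1$. When this sign is $-1$, the rank must be even. This proves that (b) is necessary.

Now assume (a) and (b). For $\epsilon_1=\epsilon_2=1$, the factorization exists by \cite[Theorem 5.1]{GSV}. Let $\epsilon_1=\epsilon_2=-1$. A real class in which each $(t\pm1)^j$ with $j$ odd has even multiplicity meets the subgroup $\Sp(n,\FF_q)$, embedded by extending $\iota$ times the alternating form (\cite{Wa63}; see \cite[Section 5.2]{GSV}). By \cite{Wo66}, every element of $\Sp(n,\FF_q)$ is a product of two involutions in $\GL(n,\FF_q)$, each of which multiplies the alternating form by $-1$. This gives the factorization.

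Let $\epsilon_1=-1$ and $\epsilon_2=1$. We need a unitary involution $r_2$ inverting $x$, and then we take $r_1=xr_2$. Choose $\omega\in K$ with $\omega^{q+1}=-1$. Multiplying by $\omega$ and using Proposition \ref{Finite}(i), we see that similar $(-1)$-isometries are conjugate under $\U(V)$. So it is enough to construct a model for each invariant factor $u$ of $x$.

Define $\Lambda$, $\tau$, and $y=t+t^{-1}$ as before, but let $*$ now be the conjugate-linear automorphism with $t^*=-t^{-1}$. It commutes with $\tau$. The ideal $(u)$ is stable under $*$ because $x$ is a $(-1)$-isometry, and under $\tau$ by (a). Therefore
\[ u=(t^2-1)^e\,t^dP(y),\]
where $P\in K[y]$ is monic of degree $d$, $P(\pm2)\neq0$, and the ideal $PK[y]$ is stable under $*$.

For the factor $(t^2-1)^e$, let $x_0$ and $r_0$ be the matrices of $t$ and $\tau$ on $\Lambda/((t-1)^e)$. With the Gram matrix $\left(\begin{smallmatrix}0&I\\ I&0\end{smallmatrix}\right)$, the matrices
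\[ x=\mathrm{diag}\big(x_0,\,-{}^\top\bar x_0^{-1}\big),\qquad r_2=\mathrm{diag}\big(r_0,\,{}^\top\bar r_0\big)\]
have the required properties.

For the factor $t^dP(y)$ with $d>0$, note that $w=\iota y$ is fixed by $*$. So $PK[y]$ is generated by a monic polynomial of degree $d$ in $\FF_q[w]$. On $B=K[y]/(P)$, let $\ell$ be the coefficient of $w^{d-1}$ in the basis $1,w,\ldots,w^{d-1}$. The pairing $\ell(\beta\beta')$ is non-degenerate, and $\ell(\beta^*)=\overline{\ell(\beta)}$. On $\Lambda/(P)=B\oplus Bt$, put
\[ H(\alpha,\beta)=\ell\big(\alpha^*\beta+\tau(\alpha^*\beta)\big).\]
This form is Hermitian. It is non-degenerate because the trace form of $B\oplus Bt$ over $B$ has discriminant $y^2-4$, which is a unit of $B$. Multiplication by $t$ is a $(-1)$-isometry, and $\tau$ is a unitary involution which inverts it. This finishes the existence proof.

It remains to find $\det r_1$, which we already know if $\epsilon_1=-1$. Let $\epsilon_1=\epsilon_2=1$. If $x$ has an elementary divisor $(t\pm1)^j$ with $j$ odd, then by Proposition \ref{Finite} we may split it off as an orthogonal summand. We factor $x$ on this summand and on its complement. Negating $r_1$ and $r_2$ on the summand changes the sign of $\det r_1$. If there is no such divisor, then all nilpotent blocks of $N=x-x^{-1}$ have even size. So $N$ induces an automorphism of $N^nV$ and isomorphisms $N^{2i}V/N^{2i+1}V\to N^{2i+1}V/N^{2i+2}V$. All of these maps anticommute with $r_1$. Hence the two eigenspaces of $r_1$ have equal dimension.
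\end{proof}

\begin{theorem} \label{ProjOdd}
Let $q$ be odd and $g\in G$. Then $gZ$ is strongly real in $G/Z$ if and only if there are $\eta_1,\eta_2\in\FF_{q^2}$ with $\eta_1^2,\eta_2^2\in Z$ such that the signs $\epsilon_i=\eta_i^{q+1}$ and the element $x=(\eta_1\eta_2)^{-1}g$ satisfy the following:
\begin{enumerate}
\item[(i)] We have $\epsilon_1\leq\epsilon_2$, and conditions (a) and (b) of Lemma \ref{Signs} hold.
\item[(ii)] We have $\delta\eta_1^n\in\det(G)$. Here $\delta$ may be either sign if $\epsilon_1=1$ and $x$ has an elementary divisor $(t\pm1)^j$ with $j$ odd, and $\delta=(-1)^{n/2}$ otherwise.
\end{enumerate}
\end{theorem}
\begin{proof}
The coset $gZ$ is strongly real exactly when $g=s_1s_2$ with $s_i\in G$ and $s_i^2\in Z$. Every element of $Z$ is a $(q-1)$-th power in $\FF_{q^2}$, and hence a square. So we may write $s_i=\eta_ir_i$, where $\eta_i^2\in Z$ and $r_i^2=1$. Then $s_i$ is unitary if and only if $r_i$ is an $\epsilon_i$-isometry. Since $g=s_2(s_2^{-1}s_1s_2)$, we may assume that $\epsilon_1\leq\epsilon_2$. Finally, $G$ contains $\SU(n,\FF_q)$ and $g$, so the unitary elements $s_1$ and $s_2$ lie in $G$ if and only if $\eta_1^n\det r_1\in\det(G)$. The theorem now follows from Lemma \ref{Signs}.
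\end{proof}

Proposition \ref{ProjEven} and Theorem \ref{ProjOdd} together determine the strongly real classes of every finite simple unitary group.

\begin{thebibliography}{99}

\bibitem{AmVi} E. Amparo and C. R. Vinroot, \emph{On the number of real classes in the finite projective linear and unitary groups}, arXiv:1808.02058.

\bibitem{Bu97} F. B\"unger, \emph{Involutionen als Erzeugende in unit\"aren Gruppen}, Ph.D. thesis, Universit\"at zu Kiel, 1997.

\bibitem{ElNo82} E. W. Ellers and W. Nolte, \emph{Bireflectionality of orthogonal and symplectic groups}, Arch. Math. \textbf{39} (1982), 113--118.

\bibitem{En62} V. Ennola, \emph{On the conjugacy classes of the finite unitary groups}, Ann. Acad. Sci. Fenn. Ser. A I \textbf{313} (1962).

\bibitem{GSV} Z. Gates, A. Singh, and C. R. Vinroot, \emph{Strongly real classes in finite unitary groups of odd characteristic}, arXiv:1303.6085.

\bibitem{GiSi} N. Gill and A. Singh, \emph{Real and strongly real classes in finite linear groups}, arXiv:0809.4412.

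\bibitem{Go81} R. Gow, \emph{Products of two involutions in classical groups of characteristic $2$}, J. Algebra \textbf{71} (1981), 583--591.

\bibitem{Go84} R. Gow, \emph{Two multiplicity-free permutation representations of the general linear group $\GL(n,q^2)$}, Math. Z. \textbf{188} (1984), 45--54.

\bibitem{GoVi08} R. Gow and C. R. Vinroot, \emph{Extending real-valued characters of finite general linear and unitary groups on elements related to regular unipotents}, J. Group Theory \textbf{11} (2008), 299--331.

\bibitem{Ri75} C. M. Ringel, \emph{The indecomposable representations of the dihedral $2$-groups}, Math. Ann. \textbf{214} (1975), 19--34.

\bibitem{SFV} A. Schaeffer Fry and C. R. Vinroot, \emph{Real classes of finite special unitary groups}, arXiv:1512.04978.

\bibitem{Sc85} W. Scharlau, \emph{Quadratic and Hermitian Forms}, Springer-Verlag, Berlin, 1985.

\bibitem{SPsum} C. de Seguins Pazzis, \emph{Sums of two square-zero selfadjoint or skew-selfadjoint endomorphisms}, arXiv:2210.03955.

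\bibitem{SPinv} C. de Seguins Pazzis, \emph{Products of two involutions in orthogonal and symplectic groups}, arXiv:2302.00501.

\bibitem{SPuni} C. de Seguins Pazzis, \emph{Products of unipotent elements of index $2$ in orthogonal and symplectic groups}, arXiv:2306.05821.

\bibitem{Wa63} G. E. Wall, \emph{On the conjugacy classes in the unitary, symplectic and orthogonal groups}, J. Austral. Math. Soc. \textbf{3} (1963), 1--62.

\bibitem{Wo66} M. J. Wonenburger, \emph{Transformations which are products of two involutions}, J. Math. Mech. \textbf{16} (1966), 327--338.

\end{thebibliography}

\end{document}
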